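# Pairing Pseudogap at Arbitrarily Weak Attraction in the Disordered Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exact ground state of the attractive Hubbard model with a random site potential, in any dimension $d$. Above a disorder threshold that does not depend on the attraction $U$, we prove for every $U>0$ that the averaged one-electron spectral weight within energy $E$ of the Fermi level is at most $C(1+t/U)\exp[-c(U/E)^{\alpha}]$, for any $0<\alpha<1/(2d)$. The one-electron density matrix decays as a stretched exponential. Both bounds are uniform in the volume. They also hold at small $U$ whenever the noninteracting problem satisfies the fractional-moment localization condition. The proof is a multiscale analysis of the auxiliary-field measure. We then show that at weak coupling rare regions produce states far below the mean-field gap, so that in $d\ge3$ the bound cannot be replaced by a hard gap.

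## I. INTRODUCTION

Tunneling experiments on amorphous films find a gap that survives near the superconductor-insulator transition [1] and deep into the insulator [2]. The usual explanation is that electrons remain paired after they have been localized.

Ghosal, Randeria and Trivedi [3], building on Ma and Lee [4], obtained this behavior from Bogoliubov-de Gennes theory for the disordered attractive Hubbard model. They found a gap at all disorder strengths and estimated it as $U/2\xi_{\rm loc}^2$ at strong disorder, where $\xi_{\rm loc}$ is the localization length. They argued that any $U>0$ destroys the gapless Anderson insulator. Earlier Monte Carlo work had indicated a gapless "Fermi insulator" at weak coupling [5]. Later simulations [2,6] and the parity-gap theory of localized pairs [7] support Ref. [3]. However, the simulations do not reach $U\ll t$, and the analytic theories truncate the interaction.

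The rigorous results we know of concern other regimes. Grover [8] recently proved a hard one-electron gap for $U>2(1+\sqrt2)zt$, with $z$ the coordination number. His theorem is stated for a uniform potential and requires $U>19.3t$ on the square lattice. At weak coupling and finite density, localization has been proved for a quasiperiodic chain [9] and within Hartree-Fock theory [10]. With a random potential the difficulty is that resonant clusters of every size occur. Inside them, neither the hopping nor the interaction is a small perturbation.

Our results, all for the full many-body Hamiltonian, are as follows.

(1) At strong disorder and for every $U>0$, the spectral weight near the Fermi level vanishes faster than any power of the energy. There is no Fermi insulator with a finite density of states in this regime.

(2) As $U\to0$, the depleted window has width at least $U$ divided by a power of $\ln(t/U)$. Up to that logarithm, this is the linear scale predicted in Ref. [3].

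(3) The one-electron density matrix of the interacting ground state is localized.

(4) At weak coupling, the estimate $U/2\xi_{\rm loc}^2$ is not a true spectral edge. In $d=2$ there are states at energies exponentially small in $t/U$. In $d\ge3$ there are states at arbitrarily low energy.

Section II defines the model and states the theorems. Section III sets up the auxiliary field. Section IV contains the central estimate, which holds in an arbitrary potential. Section V uses it to prove (1)–(3), and Section VI proves (4). Section VII discusses the phase diagram and what remains open, and Section VIII concludes.

## II. MODEL

Let $\Lambda$ be the $d$-dimensional discrete torus of side $L$. Write $|x-y|$ for the sup-distance and $B(x,r)$ for the closed ball. The Hamiltonian is

$$
H=\sum_{x,y}\sum_{\varsigma=\uparrow,\downarrow}h_{xy}c^\dagger_{x\varsigma}c_{y\varsigma}-\frac U2\sum_x(n_x-1)^2,\qquad U>0. \tag{1}
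$$

Here $h_{xy}=-t<0$ for nearest neighbors, $h_{xx}=v_x-\mu$, and the $v_x$ are independent and uniform on $[-V,V]$. Up to a constant, this is the model of Ref. [3] with chemical potential $\mu-U/2$.

Let $\langle\cdot\rangle$ be the zero-temperature limit of the grand-canonical state. Let $E_g$ be the ground-state energy and $\Pi_E$ the projector onto $H\le E_g+E$. With $c_x=c_{x\uparrow}$, the disorder-averaged tunneling density of states integrated over $[-E,E]$ is

$$
\mathcal N(E)=\mathbb E\big[\langle c_x\Pi_Ec_x^\dagger\rangle+\langle c_x^\dagger\Pi_Ec_x\rangle\big]\le1 .
$$

At $U=0$ and $|\mu|<V+2dt$, its infinite-volume limit is at least a constant times $E$ for small $E$ [11].

Write $h_B$ for the restriction of $h$ to a set $B$. We use the following form of one-body localization at the Fermi level.

**Condition (L).** There are $s\in(0,1)$ and $A,\xi>0$ such that, for every cube $B=B(0,r)\subset\mathbb Z^d$, every $y$ with $|y|=r$ and every real $\omega$,

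$$
\mathbb E\,\big|t\,(h_B+i\omega)^{-1}(0,y)\big|^s\le Ae^{-r/\xi}.
$$

By the Aizenman-Molchanov theorem [12], (L) holds once $V/t$ exceeds a constant depending only on $d$, with $s,A,\xi$ independent of $V$ and $\mu$.

**Theorem 1.** *Fix $d\ge1$ and $0<\zeta<1/2$. There are positive constants $C,c,K$, depending only on $d$ and $\zeta$, with the following property. Suppose that either*

*(a) $U>0$ and $\max(U,V)\ge Kt$, with $\mu$ arbitrary; or*

*(b) $V>0$, (L) holds, and $0<U\le u_0t$, where $u_0>0$ depends only on $d$, $\zeta$, $V/t$ and the constants in (L).*

*Then, for all $L\ge L_0(d,\zeta,t/U)$, all $E>0$ and all $x,y\in\Lambda$,*

$$
\mathcal N(E)\le C\Big(1+\frac tU\Big)\exp\big[-c\,(U/E)^{\zeta/d}\big], \tag{2}
$$

$$
\mathbb E\,|\langle c_xc_y^\dagger\rangle|\le C\Big(1+\frac{t+V+|\mu|}U\Big)\exp\big[-c\,|x-y|^{\zeta}\big]. \tag{3}
$$

**Theorem 2.** *Let $d\ge2$ and $V\ge|\mu|+(2d+1)t$. There are $c_0\in(0,1]$ and $C$, depending only on $d$, such that for $0<U\le c_0t$,*

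$$
\liminf_{L\to\infty}\mathcal N(E)\ge\exp\big[-C(t/E)^{3d}\ln(8V/E)\big]. \tag{4}
$$

*This holds for $4te^{-c_0t/U}\le E\le2t$ if $d=2$, and for $0<E\le2t$ if $d\ge3$.*

In Sections III–V we choose units with $U=1$, so weak coupling means large $t$.

## III. AUXILIARY-FIELD REPRESENTATION

We use the continuous-time form of the decoupling that underlies determinant Monte Carlo [13]. Its positivity comes from the symmetry between the two spin species, which Lieb also exploited [14].

Let $W_x(\tau)$, $0\le\tau\le\beta$, be independent standard Brownian motions with expectation $\mathsf E_w$. Regard $W$ as a diagonal matrix and define

$$
M_Wf=e^{W}\partial_\tau(e^{-W}f)+hf .
$$

This makes sense for every continuous $W$, real or complex, provided $e^{-W}f$ is absolutely continuous. Let $u(\tau,\sigma)$ be the propagator of $M_Wf=0$. Let $\mathcal U(\tau,\sigma)$ be its second quantization on spinless Fock space, multiplied by $\exp\{-\frac12\sum_x[W_x(\tau)-W_x(\sigma)]\}$. Then $\mathcal U$ solves the Stratonovich equation

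$$
d\mathcal U=\Big[-c^\dagger hc\,d\tau+\sum_x(c_x^\dagger c_x-\tfrac12)\circ dW_x\Big]\mathcal U .
$$

Itô's formula gives $\mathsf E_w[\mathcal U(\tau,\sigma)\otimes\mathcal U(\tau,\sigma)]=e^{-(\tau-\sigma)H}$.

Put $D(W)=\operatorname{Tr}\mathcal U(\beta,0)$. It is real for real $W$, and $\mathsf E_wD^2=Z=\operatorname{Tr}e^{-\beta H}$. Let $\mathsf P_v$, with expectation $\mathsf E_v$, be Wiener measure weighted by $D^2/Z$. The symbols $\mathbb P$ and $\mathbb E$ refer to drawing first $v$ and then $W$ from $\mathsf P_v$.

When $D\ne0$, the antiperiodic Green function is

$$
G_W(\tau,\sigma)=\mathbf 1_{\tau>\sigma}\,u(\tau,\sigma)-u(\tau,0)[1+u(\beta,0)]^{-1}u(\beta,\sigma).
$$

For $X=(x,\tau)$ and $Y=(y,\sigma)$, the average $\mathsf E_vG_W(X,Y)$ is the exact thermal function $\langle\mathrm T\,c_x(\tau)c_y^\dagger(\sigma)\rangle_\beta$. If $g$ vanishes near $\tau=0$ and $\tau=\beta$, Duhamel's formula gives

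$$
g=G_WM_Wg. \tag{5}
$$

The measure $\mathsf P_v$ may have long-range correlations. We need only the following bounds on it.

**Lemma 1.** *For every potential, and for points with distinct times,*

$$
\mathsf E_v\Big[\big(\det[G_W(X_i,Y_j)]_{i,j=1}^n\big)^2\Big]\le1. \tag{6}
$$

*For complex piecewise linear paths $k,k'$ starting at zero,*

$$
\big|\mathsf E_w[D(W+k)D(W+k')]\big|\le Z\exp\Big[\tfrac12\sum_x\int\big(|\mathrm{Re}\,\dot k_x|+|\mathrm{Re}\,\dot k'_x|\big)d\tau\Big]. \tag{7}
$$

*For real step functions $\phi_x$,*

$$
\mathsf E_v\exp\Big(\sum_x\int\phi_x\,dW_x\Big)\le\exp\big(\tfrac12\|\phi\|_2^2+\|\phi\|_1\big). \tag{8}
$$

*Proof.* If $s_j\ge0$ and $\sum s_j=\beta$, the trace Hölder inequality gives

$$
\Big|\operatorname{Tr}\prod_jA_je^{-s_jH}\Big|\le Z\prod_j\|A_j\|. \tag{9}
$$

By Wick's theorem, where $D\neq0$ the product $D\det[G_W(X_i,Y_j)]$ equals, up to sign, the trace of $\mathcal U$ with $2n$ fermion operators inserted. The square of this trace is a trace on the tensor square. Since Brownian increments are independent, its Wiener average has the form (9), with each $A_j$ equal to $c\otimes c$ or its adjoint. This proves (6).

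The average in (7) is the trace of the time-ordered exponential of

$$
-H+\sum_x\big[\dot k_x(n_{x\uparrow}-\tfrac12)+\dot k'_x(n_{x\downarrow}-\tfrac12)\big].
$$

The Trotter formula and (9) give (7).

Finally, by the Cameron-Martin formula, the left side of (8) equals $e^{\|\phi\|_2^2/2}\,\mathsf E_wD(W+k)^2/Z$ with $\dot k=\phi$. Now apply (7). ∎

## IV. SUPPRESSION OF TRAPPED ZERO-ENERGY MODES

### A. Space-time boxes

A *cell* $z=(x,p)$ is the set $\{x\}\times[p,p+1]$, with $p$ an integer. Write $|f|_z$ for the $L^2$ norm of $f$ on it. For an integer length $\ell$, set

$$
m(\ell)=\ell^\zeta,\qquad T(\ell)=\lceil1000\cdot3^d\ell^{d+\zeta}\rceil,\qquad \nu(\ell)=(2\ell+1)^d(6T(\ell)+1).
$$

The *box* $Q_\ell(z)$ consists of the cells $(y,p')$ with $|y-x|\le\ell$ and $|p'-p|\le3T(\ell)$. It has at most $\nu(\ell)$ cells. A *solution* is a continuous function $f$ on the box that satisfies $(M_Wf)_y=0$ whenever $|y-x|\le\ell-1$. No boundary condition is imposed.

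Call $z$ *$\ell$-bad* if some solution obeys

$$
\max_{z'\in Q_\ell(z)}|f|_{z'}<1,\qquad |f|_z>e^{-m(\ell)}. \tag{10}
$$

Otherwise $z$ is *$\ell$-good*, and every solution satisfies

$$
|f|_z\le e^{-m(\ell)}\max_{z'\in Q_\ell(z)}|f|_{z'}. \tag{11}
$$

Call $z$ *$\ell$-trapped* if some solution obeys (10) and, for some integer $0\le\rho\le\ell-1$,

$$
2dt\,|f|_{(y,p')}<e^{-22m(\ell)}\quad\text{when }|y-x|\in\{\rho,\rho+1\},\ |p'-p|\le T(\ell)+1. \tag{12}
$$

Such a solution is confined by a wall in space, yet hardly decays in time. Both events are open in $(v,W)$, hence measurable.

Cells $z_j=(x_j,p_j)$ are *$\ell$-separated* if their boxes lie in $\Lambda\times(0,\beta)$ and $|x_i-x_j|>2\ell$ for $i\ne j$.

We now fix the constants of the argument. Because $2\zeta<1$, we can choose an integer $\kappa$ such that

$$
R=\lceil6\kappa^\zeta\rceil,\qquad J=\lceil22\kappa^\zeta\rceil+31,\qquad\kappa\ge4R(J+1). \tag{13}
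$$

We then choose an integer $\ell_*\ge2$ such that

$$
m(\ell)\ge2d,\qquad2\nu(\kappa\ell)\le e^{m(\ell)/2}\qquad\text{for all }\ell\ge\ell_*. \tag{14}
$$

### B. Probability of trapping

**Lemma 2.** *For every potential, every $t$, every $\ell\ge\ell_*$ and all $\ell$-separated cells $z_1,\dots,z_n$,*

$$
\mathsf P_v(\text{all }z_j\text{ are }\ell\text{-trapped})\le e^{-3nm(\ell)}.
$$

The idea is that a slow shift of the field turns a trapped solution into an approximate null vector, which makes $D$ small at the shifted field. Analyticity in the shift carries this smallness back to the original field.

*Proof.* Let $\mathcal A$ be the event in question, and abbreviate $m(\ell),T(\ell),\nu(\ell)$ as $m,T,\nu$.

*Step 1: the shift.* Define

$$
a_j(\tau)=22m\,\min\{1,\operatorname{dist}(\tau,[p_j,p_j+1])/T\}.
$$

Set $k_y=22m-a_j$ for $y\in B(x_j,\ell)$, and $k_y=0$ outside these disjoint balls. The path $k$ is deterministic, and

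$$
\|k\|^2:=\sum_y\int\dot k_y^2\,d\tau\le n(2\ell+1)^d\,\frac{2(22m)^2}T\le nm. \tag{15}
$$

*Step 2: approximate null vectors.* Fix $W\in\mathcal A$, with solutions $f_j$ and radii $\rho_j$. Let $\tilde f_j=\mathbf 1_{B(x_j,\rho_j)}f_j$. Then $M_W\tilde f_j$ consists only of hopping terms across the wall. By (12), its cell norms are below $e^{-22m}$ for $|p'-p_j|\le T+1$.

Let $\chi_j(\tau)$ equal one on $[p_j-T,p_j+T+1]$ and fall linearly to zero over the adjacent unit intervals. For real $\lambda\ge1$, put $g_j=\chi_je^{-\lambda a_j}\tilde f_j$. Since $k$ is spatially constant on the support of $g_j$,

$$
r_j:=M_{W+\lambda k}\,g_j=e^{-\lambda a_j}\big(\dot\chi_j\tilde f_j+\chi_jM_W\tilde f_j\big).
$$

Wherever $\dot\chi_j\ne0$ we have $a_j=22m$. Thus $r_j$ is supported in $Q_\ell(z_j)$, and

$$
\|r_j\|_2\le2\sqrt\nu\,e^{-22m},\qquad|g_j|_{z_j}>e^{-m}.
$$

Suppose $D(W+\lambda k)\ne0$, and take points $X_i\in z_i$. The matrix $g_j(X_i)$ is diagonal. By (5) and multilinearity of the determinant,

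$$
\prod_jg_j(X_j)=\int\det[G_{W+\lambda k}(X_i,Y_j)]\prod_jr_j(Y_j)\,dY_j ,
$$

where the integrals include sums over sites. The Cauchy-Schwarz inequality yields

$$
1\le\big(2\sqrt\nu\,e^{-21m}\big)^n\,\|\det G_{W+\lambda k}\|_2. \tag{16}
$$

The last norm is taken over $X_i\in z_i$ and $Y_j\in Q_\ell(z_j)$, a set of measure at most $\nu^n$.

*Step 3: an analytic function.* Write $(k,W)=\sum_y\int\dot k_y\,dW_y$. For complex $\lambda$, define

$$
\Psi_\lambda(W)=Z^{-1/2}D(W+\lambda k)\exp\big[-\tfrac12\lambda(k,W)-\tfrac14\lambda^2\|k\|^2\big],
$$

$$
F(\lambda)=\mathsf E_w[\mathbf 1_{\mathcal A}\Psi_0\Psi_\lambda].
$$

Then $F(0)=\mathsf P_v(\mathcal A)$. Let $\lambda''=\operatorname{Im}\lambda$. The Cameron-Martin formula removes the real part of the shift, and (7) bounds what remains:

$$
\mathsf E_w|\Psi_\lambda|^2=e^{\lambda''^2\|k\|^2/2}\,\frac{\mathsf E_w[D(W+i\lambda''k)D(W-i\lambda''k)]}Z\le e^{\lambda''^2\|k\|^2/2}.
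$$

For almost every $W$, $\Psi_\lambda$ is entire in $\lambda$. By Fubini's and Morera's theorems, $F$ is entire too. The Cauchy-Schwarz inequality and (15) give

$$
|F(\lambda)|\le e^{nm}\qquad(|\lambda|\le2). \tag{17}
$$

For real $\lambda\in[1,2]$, we use in turn (16), the Cameron-Martin formula, (6) and (14):

$$
\mathsf E_w[\mathbf 1_{\mathcal A}\Psi_\lambda^2]\le(4\nu e^{-42m})^n\,\mathsf E_v\|\det G_W\|_2^2\le(2\nu e^{-21m})^{2n}\le e^{-40nm}.
$$

Hence

$$
|F(\lambda)|\le e^{-20nm}\qquad(1\le\lambda\le2). \tag{18}
$$

*Step 4: interpolation.* In the disk $|\lambda|<2$ slit along $[1,2)$, the harmonic measure of the slit seen from the origin is $(2/\pi)\arcsin(1/3)>1/5$. Since $\ln|F|$ is subharmonic, (17) and (18) give $F(0)\le e^{-4nm+nm}$. ∎

Lemma 2 takes the place of the Wegner estimate in ordinary localization theory, and its product form takes the place of independence. It uses no disorder average, so the suppression is due entirely to the attraction.

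## V. MULTISCALE ANALYSIS

The induction follows the scheme of Fröhlich and Spencer and of von Dreifus and Klein [15]. Boxes elongated in imaginary time were used for disordered quantum spins in Ref. [16].

Let $\mathrm P(\ell)$ be the statement that, for all $\beta$, all $n$ and all $\ell$-separated cells $z_1,\dots,z_n$,

$$
\mathbb P(\text{all }z_j\text{ are }\ell\text{-bad})\le e^{-nm(\ell)}.
$$

We will use the following *two-event rule*. Suppose badness of $z_j$ implies $\mathcal A_j$ or $\mathcal A_j'$. Suppose also that, within each of these two families, any $q$ events occur together with probability at most $e^{-3qm(\ell)}$. Then $\mathrm P(\ell)$ holds. Indeed, there are $2^n$ ways to assign the indices to the families, and in each of them one family receives at least $n/2$ indices. By (14), $2^ne^{-3nm/2}\le e^{-nm}$.

### A. Induction step

**Lemma 3.** *If $\ell\ge\ell_*$ and $t\le e^{30m(\ell)}$, then $\mathrm P(\ell)$ implies $\mathrm P(\kappa\ell)$.*

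*Proof.* Put $\ell'=\kappa\ell$ and consider $z=(x,p)$. Call a cell $(y,p')$ *inner* if $|y-x|\le\ell'-\ell$ and $|p'-p|\le3T(\ell')-3T(\ell)$. Call $z$ *crowded* if there are $R$ inner $\ell$-bad cells at mutual spatial distances greater than $2\ell$.

Consider $q$ cells that are $\ell'$-separated. Inner cells belonging to different ones are $\ell$-separated. By a union bound, $\mathrm P(\ell)$, (13) and (14), the probability that all $q$ are crowded is at most

$$
\big[\nu(\ell')e^{-m(\ell)}\big]^{Rq}\le e^{-Rqm(\ell)/2}\le e^{-3qm(\ell')}.
$$

By Lemma 2 and the two-event rule, it remains to show that a cell that is $\ell'$-bad and not crowded is $\ell'$-trapped.

Take a maximal family of inner $\ell$-bad cells at mutual spatial distances greater than $2\ell$. It has at most $R-1$ members. The radii $|y-x|$ of all inner bad cells therefore lie in at most $R-1$ intervals of length $4\ell$.

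Lay out $2R-1$ consecutive half-open intervals of length $(2J+2)\ell$, starting at zero. By (13) they lie in $[0,\ell'-\ell]$. Each interval of length $4\ell$ meets at most two of them, so one of them contains no bad radius. Let $\rho$ be its left endpoint plus $J\ell$.

Let $f$ be a solution obeying (10) at scale $\ell'$. Start from a cell of radius $\rho$ or $\rho+1$ with $|p'-p|\le T(\ell')+1$. Apply (11) at scale $\ell$ a total of $J$ times, moving each time to a maximizing cell.

Each move changes the radius by at most $\ell$ and the time by at most $3T(\ell)$. The radii stay in the chosen interval. The cells stay inner because

$$
2T(\ell')\ge\kappa T(\ell)\ge3JT(\ell)+1.
$$

So all the cells used are good, and the norm of $f$ on the starting cell is below $e^{-Jm(\ell)}$. Finally,

$$
2dt\,e^{-Jm(\ell)}\le e^{-(J-31)m(\ell)}\le e^{-22m(\ell')},
$$

which gives (12). ∎

### B. Initial scale

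Set

$$
\ell_0=\max\Big\{\ell_*,\ \big\lceil(\tfrac1{30}\ln_+t)^{1/\zeta}\big\rceil\Big\},\qquad L_0=2\ell_0+1,
$$

where $\ln_+t=\max(\ln t,0)$. Then $t\le e^{30m(\ell_0)}$ and $e^{m(\ell_0)}\le C(1+t)$.

**Lemma 4.** *Under the hypotheses of Theorem 1, $\mathrm P(\ell_0)$ holds.*

*Proof.* Write $m=m(\ell_0)$, $z=(x,p)$, $B=B(x,\ell_0-1)$ and $I=[p-1,p+2]$. Divide $I$ into mesh intervals of length $\delta$, with $1/\delta$ an integer. The values of $\delta$, $a\ge2\delta$ and $\gamma,\eta>0$ are chosen below.

Call the potential *regular* if

$$
\operatorname{dist}(0,\operatorname{spec}h_B)\ge\gamma,\qquad\sup_{\omega\in\mathbb R}\ \max_{|y-x|=\ell_0-1}|t(h_B+i\omega)^{-1}(x,y)|\le\eta. \tag{19}
$$

These events are independent for separated cells. By the Wegner estimate [11], the first condition fails with probability at most $|B|\gamma/V$.

Call the field *regular* if, for every $y\in B$ and $j\ge0$, the increment of $W_y$ over each dyadic subinterval of length $\delta2^{-j}$ of each mesh interval has modulus at most $a2^{-j/4}$.

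If $q$ separated cells all have irregular fields, choose an offending site, interval and sign for each. The sites are distinct, so the Chernoff bound obtained from (8) factorizes. An interval of length $l$ with threshold $b\ge2l$ contributes at most $e^{-(b-l)^2/2l}\le e^{-b^2/8l}$. Summing over the choices bounds the probability by $\epsilon_W^q$, where

$$
\epsilon_W=\frac{6|B|}\delta\sum_{j\ge0}2^j\exp\Big(-\frac{2^{j/2}a^2}{8\delta}\Big).
$$

Now suppose both the potential and the field are regular. Let $\bar W$ be the linear interpolation of $W$ on the mesh, and put $w=W-\bar W$. Summing dyadic increments gives $|w_y|\le2a\sum_j2^{-j/4}\le13a$.

Let $f$ be a solution with all cell norms at most one, and set $g=e^{-w}f$ on $B\times I$. Then

$$
(\partial_\tau+h_B)g=\Gamma g+e^{-w}S,\qquad\Gamma=\partial_\tau\bar W+h_B-e^{-w}h_Be^w ,
$$

where $S_y$ is $t$ times the sum of $f$ over the neighbors of $y$ outside $B$. The potential cancels from $\Gamma$, so

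$$
\|\Gamma\|\le\Gamma_0:=a/\delta+2dt(e^{26a}-1).
$$

Multiply $g$ by a cutoff that equals one on $[p,p+1]$ and falls linearly to zero at the ends of $I$. Invert $\partial_\tau+h_B$ by a Fourier transform in time. Use the first bound in (19) for the $\Gamma$ term and the cutoff derivative, and the second for $S$. Since $\|g\|_2\le e^{13a}\sqrt{3|B|}$ and $\|S_y\|_2\le2\sqrt3\,dt$, we obtain

$$
|f|_z\le4d|B|e^{26a}\Big(\frac{1+\Gamma_0}\gamma+\eta\Big). \tag{20}
$$

By the two-event rule, three conditions now suffice:

- the right side of (20) is at most $e^{-m}$;
- $\epsilon_W\le e^{-3m}$;
- the potential is irregular with probability at most $e^{-3m}$.

*Weak coupling.* Assume (L), and let $t\to\infty$ at fixed $V/t$ and $\mu/t$. Then $m=\frac1{30}\ln t+o(1)$, and $|B|$ grows as a power of $\ln t$. Choose

$$
\delta=1/\lceil t\rceil,\qquad a=t^{-1/4},\qquad\gamma=t^{7/8},\qquad\eta=t^{-1/8}.
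$$

Then $\Gamma_0=O(t^{3/4})$, so the right side of (20) is $O(|B|t^{-1/8})$. Also $\epsilon_W=O(|B|te^{-\sqrt t/8})$. The first condition in (19) fails with probability at most $|B|t^{-1/8}(t/V)$.

When that condition holds, $t(h_B+i\omega)^{-1}(x,y)$ is Lipschitz in $\omega$ with constant $t^{-3/4}$. Its modulus is at most $1/t$ for $|\omega|\ge t^2$. The second condition in (19) therefore follows, for large $t$, if the modulus is at most $1/t$ at all integers $|\omega|\le t^2$. By (L) and Markov's inequality, this fails with probability at most

$$
3t^3|B|Ae^{-(\ell_0-1)/\xi}.
$$

Since $1/\zeta>2$, this tends to zero faster than any power of $t$.

All these errors are $o(t^{-1/10})$, while $e^{-3m}\sim t^{-1/10}$. Hence $\mathrm P(\ell_0)$ holds for $t$ above some $t_+$. This proves case (b). If $V/t$ exceeds the Aizenman-Molchanov threshold, $t_+$ can be chosen to depend only on $d$ and $\zeta$. We use that value for case (a).

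*Strong coupling.* Suppose $t\le t_-:=e^{-22m(\ell_*)}/2d$, so that $\ell_0=\ell_*$. Then (10) implies (12) with $\rho=0$. Every bad cell is trapped, and Lemma 2 gives $\mathrm P(\ell_0)$ for any $V$.

*Intermediate coupling.* For $t_-\le t\le t_+$, the length $\ell_0$ is bounded. Take $\delta=1$, and fix $a\ge2$ so large that $\epsilon_W\le e^{-3m}$. Take $\eta=t/\gamma$, so that the second condition in (19) follows from the first. Fix $\gamma$ so large that the right side of (20) is at most $e^{-m}$. The remaining requirement, $|B|\gamma/V\le e^{-3m}$, holds if $V\ge Kt$ with $K$ large.

Choose $K$ also to exceed $1/t_-$ and the Aizenman-Molchanov threshold. If $t>t_-$, hypothesis (a) then forces $V\ge Kt$. The three regimes therefore cover case (a). ∎

### C. Density of states and spatial decay

By Lemmas 3 and 4, $\mathrm P(\ell)$ holds at every scale $\ell=\kappa^j\ell_0$. Fix such a scale, a cell $z$, and a point $Y$ outside $Q_\ell(z)$.

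The function $f=G_W(\cdot,Y)$ is a solution in this box. By (6), $\mathbb E|f|_{z'}^2\le1$ for every cell $z'$. We use (11) when $z$ is good and the Cauchy-Schwarz inequality when it is bad:

$$
\mathbb E|f|_z\le e^{-m}\sqrt\nu+\mathbb P(z\text{ is bad})^{1/2}\le2e^{-m/2}.
$$

It follows that

$$
\mathbb E\int_p^{p+1}\big|\langle\mathrm T\,c_x(\tau)c_y^\dagger(\sigma)\rangle_\beta\big|\,d\tau\le2e^{-m/2}. \tag{21}
$$

The integrand is at most one. By dominated convergence, (21) survives the limit $\beta\to\infty$ at fixed $L$ and fixed time differences.

*Proof of (2).* Take $y=x$ and $\sigma=p-3T-1$. Then $0<\tau-\sigma\le3T+2$, and the integrand satisfies

$$
\langle c_xe^{-(\tau-\sigma)(H-E_g)}c_x^\dagger\rangle\ge e^{-(3T+2)E}\langle c_x\Pi_Ec_x^\dagger\rangle.
$$

The choice $\sigma=p+3T+2$ gives the same bound for electron removal. Hence

$$
\mathcal N(E)\le4\exp\big[(3T+2)E-m/2\big].
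$$

By the definition of $T$, there is $c_1=c_1(d)>0$ such that $E\le c_1\ell^{-d}$ implies $\mathcal N(E)\le4e^{-\ell^\zeta/4}$.

If $E\le c_1\ell_0^{-d}$, take the largest scale with $E\le c_1\ell^{-d}$. It satisfies $\ell\ge(c_1/E)^{1/d}/\kappa$, which gives (2). For larger $E$, (2) follows from $\mathcal N\le1$ and $e^{m(\ell_0)}\le C(1+t)$.

*Proof of (3).* If $|x-y|>\ell_0$, take the largest scale $\ell<|x-y|$, and set $\sigma=p$. For $\tau>\sigma$, the time derivative of the ground-state Green function is bounded by

$$
\|[H,c_x]\|\le\Omega:=2dt+V+|\mu|+\tfrac12 .
$$

Restrict the integral in (21) to $0<\tau-\sigma<e^{-m/4}$. This gives

$$
\mathbb E|\langle c_xc_y^\dagger\rangle|\le(2+\Omega)e^{-m/4}.
$$

Since $\ell\ge|x-y|/\kappa$, (3) follows. Shorter distances are again absorbed by the prefactor. Restoring $U$ completes the proof of Theorem 1. ∎

## VI. RARE REGIONS AND SUBGAP STATES

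We prove Theorem 2 with a Lifshitz-type region whose local band bottom lies just above the chemical potential. Put $\delta=E/4\le t/2$. Constants in this section depend only on $d$.

### A. Stability of the empty lattice

On $\mathbb Z^d$, let $\varepsilon(k)=\delta+2t\sum_i(1-\cos k_i)$. Let $\mathcal K$ be its second quantization for both spins. We split momenta by energy, in the spirit of Rumin's method [17].

Let $c^{j}_{x\varsigma}$ be the part of $c_{x\varsigma}$ in the shell $2^j\delta\le\varepsilon<2^{j+1}\delta$, and let $N_j$ count the electrons in that shell. There are at most $C\ln(t/\delta)$ nonempty shells. We have

$$
c_{x\downarrow}c_{x\uparrow}=\sum_j\big(c^{\le j}_{x\downarrow}c^j_{x\uparrow}-c^{<j}_{x\uparrow}c^j_{x\downarrow}\big),\qquad b_j:=\|c^{\le j}_{x\varsigma}\|^2\le C(2^j\delta/t)^{d/2}.
$$

In any state with finitely many electrons, the Minkowski and Cauchy-Schwarz inequalities give

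$$
\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle\le\Big(\sum_j\sqrt{2b_j\langle N_j\rangle}\Big)^2\le2\Big(\sum_j\frac{b_j}{2^j\delta}\Big)\langle\mathcal K\rangle.
$$

The last sum runs over nonempty shells. It is at most $Ct^{-1}\ln(t/\delta)$ for $d=2$, and at most $C/t$ for $d\ge3$. For small enough $c_0$, the hypotheses of Theorem 2 therefore imply

$$
U\sum_xn_{x\uparrow}n_{x\downarrow}\le\tfrac12\mathcal K. \tag{22}
$$

### B. A low-energy excitation

Up to a constant, $H$ has one-body part $h'=h+U/2$ and interaction $-U\sum_xn_{x\uparrow}n_{x\downarrow}$. Let $\mathcal R$ be a cube of side $r$ in a much larger torus. Consider the event that

$$
h'_{xx}-2dt\in[\delta,2\delta]\qquad\text{for all }x\in\mathcal R.
$$

By the assumption on $V$, its probability is $(\delta/2V)^{r^d}$.

On this event, (22) shows that the terms of $H$ inside $\mathcal R$ are bounded below by $\delta N_{\mathcal R}/2$, where $N_{\mathcal R}$ counts the electrons in the cube. The hopping across its boundary has norm at most $Ctr^{d-1}$. Compare the ground state with a trial state that is empty in $\mathcal R$ and minimizes the energy outside. This gives

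$$
\langle N_{\mathcal R}\rangle\le Ctr^{d-1}/\delta .
$$

Let $\varphi$ be the normalized lowest Dirichlet mode of the Laplacian on $\mathcal R$. It satisfies $\varphi_x^2\le Cr^{-d}$ and $\|h'\varphi\|\le2\delta+Ct/r$. With $c^\dagger(\varphi)=\sum_x\varphi_xc^\dagger_{x\uparrow}$,

$$
O:=[H,c^\dagger(\varphi)]=c^\dagger(h'\varphi)-U\sum_x\varphi_xn_{x\downarrow}c^\dagger_{x\uparrow}.
$$

The combined addition and removal spectrum of $\varphi$ is a probability measure with second moment $\langle\{O,O^\dagger\}\rangle$. The square root of this expression is a seminorm in $O$, so

$$
\begin{aligned}
\langle\{O,O^\dagger\}\rangle^{1/2}&\le\|h'\varphi\|+U\Big\langle\sum_x\varphi_x^2n_{x\downarrow}\Big\rangle^{1/2}\\
&\le2\delta+Ct/r+CU\sqrt{t/(r\delta)} .
\end{aligned}
$$

For $r=\lceil C'(t/\delta)^3\rceil$ with $C'$ large, this is at most $3\delta$. By Chebyshev's inequality, at least $7/16$ of the weight lies at energies at most $4\delta=E$.

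This weight is a nonnegative quadratic form in $\varphi$, so its trace over the sites of $\mathcal R$ is also at least $7/16$. Translation invariance of the disorder average gives

$$
\mathcal N(E)\ge\tfrac7{16}\,r^{-d}\,(\delta/2V)^{r^d},
$$

which implies (4). ∎

## VII. PHASE DIAGRAM AND OPEN PROBLEMS

Theorem 1(a) excludes a finite density of states at the Fermi level everywhere outside a bounded square of the $(U/t,V/t)$ plane, apart from the axis $U=0$. At large $U$ the hard gap of Ref. [8] is a stronger conclusion. What is new here is the range extending down to $U=0^+$ at a fixed disorder strength.

For $U\le t/2$ and any $q>0$, Eq. (2) gives a constant $c_q>0$ such that

$$
\mathcal N(E)\le(U/t)^q\qquad\text{for}\quad E\le\frac{c_q\,U}{[\ln(t/U)]^{d/\zeta}} .
$$

A tunneling probe thus sees an effective gap at least nearly linear in $U$. Theorem 2 shows that the true spectral edge lies much lower. For $d\ge3$, strong disorder and weak coupling, the two theorems place $\mathcal N(E)$ between two stretched exponentials in $1/E$.

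Three questions remain open.

First, the exponents in (2) and (4) do not match, and we have not optimized $K$. We make no claim at the moderate values of $U/t$ and $V/t$ used in simulations.

Second, Theorem 1(b) would cover every $V>0$ in two dimensions at sufficiently weak coupling if (L) holds there. Pure point spectrum at every disorder strength has recently been announced [18], but that statement alone does not supply (L).

Third, our bounds concern single electrons. They hold regardless of whether the pairs are phase coherent, and they do not locate the superconductor-insulator transition.

## VIII. CONCLUSIONS

An arbitrarily weak on-site attraction is a singular perturbation of the strongly disordered Anderson insulator. In the exact ground state the one-electron density matrix remains localized, while the finite density of states at the Fermi level is replaced by a zero of infinite order. This proves the central prediction of Ref. [3] at strong disorder in the form of a soft gap. Rare regions rule out its literal form, a hard gap of order $U/\xi_{\rm loc}^2$, at weak coupling.

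## References

[1] B. Sacépé et al., Nat. Phys. **7**, 239 (2011).

[2] M. Nikolaevsky, A. Samanta, N. Trivedi and A. Frydman, arXiv:2608.12508.

[3] A. Ghosal, M. Randeria and N. Trivedi, Phys. Rev. B **65**, 014501 (2001).

[4] M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985).

[5] C. Huscroft and R. T. Scalettar, arXiv:cond-mat/9804122.

[6] K. Bouadim, Y. L. Loh, M. Randeria and N. Trivedi, Nat. Phys. **7**, 884 (2011).

[7] M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov and E. Cuevas, Ann. Phys. **325**, 1390 (2010).

[8] T. Grover, arXiv:2612.19847. The trace Hölder inequality is also a key tool there, applied to a world-line expansion.

[9] V. Mastropietro, arXiv:1604.08264.

[10] R. Ducatez, arXiv:1602.02896; R. Matos and J. Schenker, arXiv:1906.10800.

[11] F. Wegner, Z. Phys. B **44**, 9 (1981); P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008). The Wegner estimate used here says that the mean number of eigenvalues of $h_B$ in an interval $I$ is at most $|B||I|/2V$.

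[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[13] R. Blankenbecler, D. J. Scalapino and R. L. Sugar, Phys. Rev. D **24**, 2278 (1981); J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983).

[14] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989). For related Gaussian-domination bounds, see K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989). Subharmonicity replaces Wegner estimates, in a different way, in J. Bourgain, M. Goldstein and W. Schlag, Acta Math. **188**, 41 (2002).

[16] M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. **135**, 499 (1991).

[17] M. Rumin, Duke Math. J. **160**, 567 (2011).

[18] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.
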